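\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{List Size of Folded Reed-Solomon Codes via Error Locators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Folded Reed-Solomon codes were the first explicit codes shown to achieve list decoding capacity. Srivastava proved that an $m$-folded code of rate $R$ has at most $(k-1)^2+1$ codewords at distance less than $\frac{k}{k+1}\bigl(1-\frac{m}{m-k+1}R\bigr)$ from any word, and Chen and Zhang independently proved the bound $k$. We give a self-contained proof of the bound $k$, and hence of both theorems, in about a page.

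The proof attaches to each codeword the vector space of its error locator polynomials. For a codeword in the list, this space takes up more than a $\frac{1}{k+1}$ fraction of the ambient dimension, while the spaces of any $k+1$ codewords form a direct sum. The argument needs no subspace designs, no root multiplicities and no induction on the list.
\end{abstract}

\section{Introduction}

An error-correcting code is a set of strings, called codewords, that remain distinguishable after some of their symbols are changed. If a decoder must name the transmitted codeword, then a long code of rate $R$ can tolerate at most about a $\frac{1-R}{2}$ fraction of errors. In list decoding, the decoder is allowed to name several candidates. With $k$ candidates, the limit rises to about $\frac{k}{k+1}(1-R)$, which is the generalized Singleton bound of Shangguan and Tamo \cite{ST23}.

As $k$ grows, this radius approaches the list decoding capacity $1-R$. Random codes over large alphabets come within $\eps$ of capacity with lists of size $\calO(1/\eps)$. This paper gives a short explanation of why folded Reed-Solomon codes do the same.

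\subsection{Folded Reed-Solomon Codes}

A Reed-Solomon (RS) codeword records the values of a low-degree polynomial at the points $1,\gamma,\dots,\gamma^{n-1}$ of a finite field. The $m$-folded code groups these values into blocks of $m$ consecutive ones, and counts each block as one symbol. Guruswami and Rudra \cite{GR08} proved that these codes achieve capacity with lists of polynomial size. Guruswami \cite{Gur11} then showed that for $1\le k\le m$, the list at radius
\[
  \eta_k := \frac{k}{k+1}\left(1-\frac{m}{m-k+1}R\right)
\]
lies in an affine subspace of dimension $k-1$.

\subsection{Improvements to the List Size}

Later work asked how many points of such a subspace can belong to the list. Kopparty, Ron-Zewi, Saraf and Wootters \cite{KRSW23} bounded the list size at radius $1-R-\eps$ by $(1/\eps)^{\calO(1/\eps)}$, and Tamo \cite{Tam24} refined their analysis. Srivastava \cite{Sri25} proved the bound $(k-1)^2+1$ at radius $\eta_k$, which gives lists of size $\calO(1/\eps^2)$. Independently, Chen and Zhang \cite{CZ25} proved the bound $k$ at the same radius.

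Both of these proofs are inductions built on the subspace design theorem of Guruswami and Kopparty \cite{GK16}. The simplest versions we know are those of Garg, Harsha, Kumar, Saptharishi and Shankar \cite{GHKSS25}, which keep this structure. See \cite{KR26} for a recent survey of the area.

\section{Our Results}

We give a new proof of the following theorem. Here $\calL(g,\eta)$ is the set of codewords at fractional distance less than $\eta$ from $g$.

\begin{theorem}[\cite{Sri25,CZ25}]\label{thm:main}
For every $m$-folded Reed-Solomon code of rate $R$, every integer $1\le k\le m$ and every received word $g$,
\[
  \left|\calL\left(g,\frac{k}{k+1}\left(1-\frac{m}{m-k+1}R\right)\right)\right|
  \;\le\; k \;\le\; (k-1)^2+1 .
\]
\end{theorem}

The bound $(k-1)^2+1$ is the main theorem of \cite{Sri25}, and the bound $k$ is that of \cite{CZ25}. Apart from elementary linear algebra, the proof uses two facts: a nonzero polynomial has no more roots than its degree, and a Vandermonde matrix with distinct nodes is invertible.

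\subsection{Spaces of Error Locators}

Let $D$ consist of the first $m-k+1$ evaluation points of each block, and let $M=|D|-Rn$. In this notation the radius is $\eta_k=\frac{k}{k+1}\cdot\frac{M}{|D|}$. For a codeword $f$, let $V_f$ be the space of polynomials of degree less than $M$ that vanish at the points of $D$ in every block where $f$ and $g$ differ. If $f$ is in the list, there are fewer than $\frac{k}{k+1}M$ such points, and so
\[
  \dim V_f>\frac{M}{k+1}.
\]
An $M$-dimensional space cannot contain a direct sum of $k+1$ subspaces this large. It therefore suffices to show that the spaces of any $k+1$ distinct codewords form a direct sum.

\subsection{Independence from the Folded Structure}

Suppose that $\sum_j P_j=0$ with $P_j\in V_{f_j}$. At each point of $D$, the codewords $f_j$ whose $P_j$ does not vanish there all agree with $g$ on the whole block. Hence the polynomial $\sum_j P_j(X)f_j(\gamma^sX)$ vanishes on $D$ for each $0\le s<k$. Its degree is less than $|D|$, so it is zero. For a shortest relation $\sum_j P_j=0$, comparing leading coefficients in these $k$ identities shows that the codewords involved are equal.

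\subsection{Discussion}

The proof of the bound $k$ in \cite{GHKSS25} has three stages.
\begin{enumerate}
  \item The folded Wronskian determinant of linearly independent polynomials is nonzero.
  \item Counting the roots of this determinant with multiplicity gives the subspace design theorem. It bounds the average dimension that remains of a subspace when one folded symbol is fixed.
  \item The list is partitioned along a flag of affine subspaces. The edges of the agreement graph are bounded by applying induction within the parts and the subspace design theorem across them.
\end{enumerate}
The proof in \cite{Sri25} shares the first two stages, and then combines an induction on dimension with the interpolation theorem of \cite{Gur11}.

We keep only a form of the first stage, which is proved in full as Lemma~\ref{lem:shifts}. The other stages are replaced by the two observations above. In particular, the affine dependencies among the codewords, which the earlier inductions are designed to handle, never have to be examined.

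The earlier approach gives information that ours does not. The subspace design theorem has other applications, such as list recovery, and \cite{Sri25} also contains a separate, weaker bound for arbitrary linear codes. Our argument is also not an algorithm, since $V_f$ is defined by the unknown error positions. It would be interesting to know whether it leads to a simpler decoder.

\subsection{Related Work}

Several ingredients are borrowed. Error locators and the key equation \eqref{eq:key} come from the Welch-Berlekamp unique decoder \cite{WB86}, and $D$ is the interpolation set of \cite{Gur11}. Lemma~\ref{lem:shifts} is a version of the rank test of Forbes and Shpilka \cite{FS12}, and of the folded Wronskian criterion in \cite{GK16}. Passing to a shortest relation is the device from the classical proof of linear independence of characters.

For RS codes with generic evaluation points, list decoding has been related to the dimensions of sums and intersections of subspaces through higher-order MDS codes \cite{Rot22,BGM23}. Linear relations among polynomials with prescribed roots are also central to the GM-MDS theorem \cite{Lov18,YH19}, on which \cite{BGM23} relies. To our knowledge, the new step here is the direct sum property for folded RS codes (Lemma~\ref{lem:direct}), together with its use to bound the list size.

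\section{Preliminaries}

We write $\F_q[X]^{<d}$ for the space of polynomials of degree less than $d$, including the zero polynomial. Dimension and linear independence are always over $\F_q$.

\begin{definition}[Folded Reed-Solomon code]
Let $n=Nm$, let $\gamma\in\F_q^*$ have order at least $n$, and let $Rn$ be an integer between $1$ and $n$. For $i\in[N]$, the $i$-th \emph{block} is
\[
  B_i=\{\gamma^{(i-1)m+t} : 0\le t<m\}.
\]
The $m$-folded Reed-Solomon code of rate $R$ has a codeword for each $f\in\F_q[X]^{<Rn}$. Its $i$-th symbol is the restriction $f|_{B_i}\in\F_q^m$.
\end{definition}

We identify each codeword with its polynomial. The blocks are disjoint, so a received word $g\in(\F_q^m)^N$ can be viewed as a function from $B_1\cup\dots\cup B_N$ to $\F_q$.

\begin{definition}[Distance and list]
For a codeword $f$ and a received word $g$, set
\[
  \Delta(f,g)=\frac1N\,\bigl|\{i\in[N] : f|_{B_i}\ne g|_{B_i}\}\bigr|,
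  \qquad
  \calL(g,\eta)=\{f\in\F_q[X]^{<Rn} : \Delta(f,g)<\eta\}.
\]
\end{definition}

\section{Error locators of a codeword}

Fix a received word $g$ and an integer $1\le k\le m$. Define
\[
  D=\{\gamma^{(i-1)m+t} : i\in[N],\ 0\le t\le m-k\},
  \qquad M=|D|-Rn .
\]
If $x\in D$ and $0\le s<k$, then $\gamma^s x$ lies in the same block as $x$. Since $|D|=(m-k+1)N$ and $n=mN$,
\begin{equation}\label{eq:radius}
  \frac{M}{|D|}=1-\frac{m}{m-k+1}R .
\end{equation}
If $M\le 0$, then $\eta_k\le 0$ and the list is empty. We assume from now on that $M\ge1$.

\begin{definition}[Locator space]
For a codeword $f$, let $E_f$ be the set of points of $D$ that lie in a block $B_i$ with $f|_{B_i}\ne g|_{B_i}$. The \emph{locator space} of $f$ is
\[
  V_f=\{P\in\F_q[X]^{<M} : P(x)=0 \text{ for all } x\in E_f\}.
\]
\end{definition}

Every block contains the same number of points of $D$, so $|E_f|=\Delta(f,g)\,|D|$. Each of these points imposes one linear condition on $P$, and thus
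\begin{equation}\label{eq:dim}
  \dim V_f\ \ge\ M-\Delta(f,g)\,|D| .
\end{equation}
Moreover, every $P\in V_f$ satisfies the key equation
\begin{equation}\label{eq:key}
  P(x)\,f(\gamma^s x)=P(x)\,g(\gamma^s x)
  \qquad\text{for all } x\in D \text{ and } 0\le s<k .
\end{equation}
Indeed, if $x\in E_f$ then $P(x)=0$. Otherwise $f$ and $g$ agree on the block of $x$, which contains $\gamma^s x$.

\section{Getting a direct sum from folding}

We begin with the known fact about shifts by $\gamma$ that we need, and include a proof.

\begin{lemma}[cf.\ \cite{FS12,GK16}]\label{lem:shifts}
Let $P_1,\dots,P_r\in\F_q[X]$ be linearly independent, and suppose that $h_1,\dots,h_r\in\F_q[X]^{<n}$ satisfy
\[
  \sum_{j=1}^r P_j(X)\,h_j(\gamma^sX)=0 \qquad\text{for all } 0\le s<r .
\]
Then $h_1=\dots=h_r=0$.
\end{lemma}

\begin{proof}
For $j\ne\ell$ and $c\in\F_q$, replacing $P_j$ by $P_j-cP_\ell$ and $h_\ell$ by $h_\ell+ch_j$ preserves the hypotheses, and does not affect whether $h_1,\dots,h_r$ are all zero. By Gaussian elimination, we may therefore assume that the $P_j$ have distinct degrees.

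Suppose that some $h_j$ is nonzero. Let $e$ be the largest degree of a nonzero product $P_jh_j$, and let $J$ be the set of indices that attain it. For $j\in J$, let $c_j\ne0$ be the leading coefficient of $P_jh_j$. Taking the coefficient of $X^e$ in each identity gives
\[
  \sum_{j\in J}c_j\left(\gamma^{\deg h_j}\right)^s=0 \qquad\text{for all } 0\le s<r .
\]
For $j\in J$, the exponents $\deg h_j=e-\deg P_j$ are distinct and lie in $\{0,\dots,n-1\}$, so the nodes $\gamma^{\deg h_j}$ are distinct. As $|J|\le r$, this Vandermonde system forces every $c_j$ to be zero, a contradiction.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:direct}
If $f_0,\dots,f_k$ are distinct codewords, then the sum $V_{f_0}+\dots+V_{f_k}$ is direct.
\end{lemma}

\begin{proof}
Suppose not, and choose a nontrivial relation with as few nonzero terms as possible. After renumbering, it reads
\[
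  P_0+P_1+\dots+P_r=0, \qquad 0\ne P_j\in V_{f_j},\qquad 1\le r\le k .
\]
The polynomials $P_1,\dots,P_r$ are linearly independent, because a dependence $\sum_{j=1}^r c_jP_j=0$ would be a shorter relation, with terms $c_jP_j\in V_{f_j}$.

Fix $0\le s<k$. By \eqref{eq:key}, for every $x\in D$ we have
\[
  \sum_{j=0}^r P_j(x)\,f_j(\gamma^s x)=g(\gamma^s x)\sum_{j=0}^r P_j(x)=0 .
\]
The polynomial $\sum_{j=0}^r P_j(X)f_j(\gamma^sX)$ has degree less than $M+Rn=|D|$, so it is zero. Substituting $P_0=-(P_1+\dots+P_r)$, we obtain
\[
  \sum_{j=1}^r P_j(X)\,(f_j-f_0)(\gamma^sX)=0 \qquad\text{for all } 0\le s<k .
\]
Since $r\le k$, Lemma~\ref{lem:shifts} gives $f_1=f_0$, a contradiction.
\end{proof}

It remains to count dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_0,\dots,f_k$ be distinct codewords. Their locator spaces lie in $\F_q[X]^{<M}$, so Lemma~\ref{lem:direct} and \eqref{eq:dim} give
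\[
  M\ \ge\ \sum_{j=0}^k\dim V_{f_j}\ \ge\ (k+1)M-|D|\sum_{j=0}^k\Delta(f_j,g).
\]
Rearranging and using \eqref{eq:radius},
\begin{equation}\label{eq:avg}
  \frac{1}{k+1}\sum_{j=0}^k\Delta(f_j,g)\ \ge\ \frac{k}{k+1}\cdot\frac{M}{|D|}\ =\ \eta_k .
\end{equation}
Hence some $f_j$ lies outside $\calL(g,\eta_k)$, and so $|\calL(g,\eta_k)|\le k$. Finally, $k\le(k-1)^2+1$ because $(k-1)(k-2)\ge0$ for every integer $k$.
\end{proof}

Inequality \eqref{eq:avg} is the average-radius form of the theorem, also proved in \cite{CZ25}. Choosing $k$ in terms of the gap to capacity gives the following.

\begin{corollary}
Let $0<\eps<1$ and $m\ge1/\eps^2$. For every $m$-folded Reed-Solomon code of rate $R$ and every received word $g$,
\[
  |\calL(g,1-R-\eps)|\le 1/\eps .
\]
\end{corollary}

\begin{proof}
Take $k=\lfloor1/\eps\rfloor$. Then $m\ge k^2$, which implies $k\le m$ and $\frac{m}{m-k+1}\le\frac{k+1}{k}$. Therefore $\eta_k\ge\frac{k}{k+1}-R>1-R-\eps$, and Theorem~\ref{thm:main} applies.
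\end{proof}

\end{document}
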